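# Cutoff for the fractional random walk on finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Pham and Xu proved that the walk $X_{n+1}=1/X_n+a_{n+1}$ on $\mathbb F_p$ mixes in $\Theta(\log p)$ steps, and asked for the constant and for cutoff. We prove cutoff at time $(\log p)/h$, where $h$ is the entropy of an associated walk on $\mathrm{PGL}_2(\mathbb Z)$. This holds for almost all primes, both from any prescribed starting point and from almost all starting points. For steps uniform on $\{-1,0,1\}$, cutoff from almost all starting points holds along all primes, with a Gaussian profile and $1/h\approx 7.8$. For that walk we also determine the worst-case mixing time within a factor $1.6$.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb Z$ that is not a point mass and satisfies $\sum_a\mu(a)\log(1+|a|)<\infty$. In particular its entropy $H(\mu)$ is finite. Let $a_1,a_2,\dots$ be independent with law $\mu$. The *fractional random walk* on $\mathbb F_p$ is
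$$X_{n+1}=\iota(X_n)+a_{n+1},\qquad \iota(x)=1/x\ \ (x\neq0),\quad \iota(0)=0 .$$
Let $K$ be its transition matrix and $\pi$ the uniform measure. Put
$$d_{p,x}(n)=\|K^n(x,\cdot)-\pi\|_{TV},\qquad t_{p,x}(\varepsilon)=\min\{n:d_{p,x}(n)\le\varepsilon\},\qquad t_p(\varepsilon)=\max_x t_{p,x}(\varepsilon).$$

### Previous results

He, Pham and Xu [HPX], answering a question of Chatterjee and Diaconis [CD], proved that for large $p$
$$\frac{(1-\varepsilon)\log p-\log 2}{H(\mu)}\le t_p(\varepsilon)\le C_\mu\log p ,$$
with $C_\mu$ unspecified. They left the constant and cutoff open. To my knowledge these are still the best bounds for this walk, and cutoff was not known from any starting point.

There are cutoff results for related chains.

- Eberhard and Varjú [EV] proved cutoff for the Chung–Diaconis–Graham process for almost all moduli. See also Breuillard and Varjú [BV].
- Golubev and Kamber [GK] proved cutoff from almost all starting points for certain simple random walks on $\mathbb P^1(\mathbb F_p)$. For fixed generators in $\mathrm{SL}_2(\mathbb Z)$, they need a symmetric free generating set of size $q+1$ whose elements have norm at most $q$.
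- Lubetzky and Peres [LP] found the Gaussian profile on Ramanujan graphs. Bordenave and Lacoin [BL] proved cutoff at the entropic time on Schreier graphs under optimal spectral hypotheses, which are not known here.

### New results

Let $g_a=\begin{pmatrix}a&1\\1&0\end{pmatrix}\in\Gamma=\mathrm{PGL}_2(\mathbb Z)$, so that $g_ax=a+1/x$. Let $\nu_n$ be the law of $Z_n=g_{a_1}\cdots g_{a_n}$, and let $I_n=-\log\nu_n(Z_n)$. By the subadditive ergodic theorem (see [D, KV]), there are constants $h$ and $\chi$ such that
$$I_n/n\to h,\qquad \tfrac1n\log\|Z_n\|\to\chi\qquad\text{almost surely and in }L^1. \tag{1}$$
They are the Avez entropy and the Lyapunov exponent. We will see that $h>0$. "Almost all primes" means a set of primes of relative density one.

**Theorem 1 (constant and cutoff).** There is a set $\mathcal G$ of pairs $(p,x)$, with $x\in\mathbb F_p$, such that for every $\varepsilon\in(0,1)$
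$$t_{p,x}(\varepsilon)=(1+o(1))\frac{\log p}{h}\qquad\text{as }p\to\infty,\text{ uniformly on }\mathcal G,$$
and $\mathcal G$ has the following properties.

- (a) For each fixed $x\in\mathbb Z$, we have $(p,x)\in\mathcal G$ for almost all primes $p$.
- (b) For almost all primes $p$, we have $(p,x)\in\mathcal G$ for all but at most $p/\sqrt{\log p}$ points $x$.
- (c) If $\chi<h$, then for **every** prime $p$ we have $(p,x)\in\mathcal G$ for all but $O(p/\log^3p)$ points $x$.

The lower bound holds uniformly over all pairs $(p,x)$.

**Theorem 2 (window and profile).** Suppose $\mu$ has finite support. Then $\sigma^2=\lim \operatorname{Var}(I_n)/n$ exists, and it is positive if $\mu(0)>0$. If $\sigma>0$, then for each $y\in\mathbb R$, uniformly on $\mathcal G$,
$$d_{p,x}\Big(\Big\lfloor \frac{\log p}{h}+y\,\frac{\sigma}{h^{3/2}}\sqrt{\log p}\Big\rfloor\Big)\longrightarrow\frac1{\sqrt{2\pi}}\int_y^\infty e^{-u^2/2}\,du .$$
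If $\sigma=0$, then $t_{p,x}(\varepsilon)=(\log p)/h+O_\varepsilon(\log\log p)$ on $\mathcal G$.

**Theorem 3 (the basic example).** Let $\mu$ be uniform on $\{-1,0,1\}$. Then
$$7.79<1/h<7.84,\qquad \chi<0.0757<0.1276<h .$$
Hence, along all primes and from all but $o(p)$ starting points, the walk has cutoff at $(\log p)/h$ with a Gaussian profile.

**Theorem 4 (worst starting point).** Fix $\varepsilon\in(0,1)$.

- (a) There is an absolute constant $C_0$ such that, for every $\mu$ and almost all primes, $t_p(\varepsilon)\le C_0(\log p)/h$.
- (b) If $\mu$ is uniform on $\{-1,0,1\}$, then for all large primes
$$7.79\log p\le t_p(\varepsilon)\le(12.4+o(1))\log p.$$

For the walk in (b), the lower bound of [HPX] is about $0.91(1-\varepsilon)\log p$.

**What is not proved.** I do not prove cutoff for the worst-case time $t_p(\varepsilon)$. Nor do I remove the exceptional primes when $\chi\ge h$.

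**Sources of ideas.** Restricting to a typical set and averaging over primes follows [EV, BV]. The averaging used here is the divisor count behind Gallagher's larger sieve. The fixed-point count in Theorem 1(c) is from [GK]. The entropic lower bound, and the use of a spectral gap to finish mixing, are standard; see [BL, GK]. The dyadic proof of the central limit theorem follows Mathieu and Sisto [MS].

Constants may depend on $\mu$ unless they are called absolute. Norms of functions on finite sets use counting measure, and $|\eta|$ is the total mass of a measure $\eta$.

## 2. Preliminaries

### The Farey tree

The group $\Gamma$ acts on the trivalent tree dual to the Farey tessellation. Let $o$ be the midpoint of the edge dual to $\{0,\infty\}$. Its stabiliser consists of the four maps $\pm x,\ \pm1/x$. Put $\ell(g)=\operatorname{dist}(o,go)$. Then $\ell$ is subadditive and $\ell(g_a)=|a|$.

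Let $R=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $L=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. By the Stern–Brocot description of Farey edges, every $g\in\Gamma$ has the form
$$g(x)=\pm w(\phi(x)),\qquad \phi\in\operatorname{Stab}(o),\quad w\text{ a word of length }\ell(g)\text{ in }L,R. \tag{2}$$
The entries of $(L+R)^k$ sum to $2\cdot3^k$. Therefore
$$\|g\|\le2^{\ell(g)},\qquad \#\{g:\ell(g)\le k\}=O(2^k),\qquad \sum_{\ell(g)\le k}\|g\|=O(3^k). \tag{3}$$
All elements of $\operatorname{supp}\nu_n$ have the same determinant, namely $(-1)^n$.

**Lemma 5.** Let $W\ge1$, $z\in\mathbb P^1(\mathbb C)$ and $\ell(g)\le W$. At most $4W+1$ elements $g'$ satisfy $\det g'=\det g$, $\ell(g')\le W$ and $g'z=gz$.

*Proof.* The element $g^{-1}g'$ has length at most $2W$ and lies in the stabiliser of $z$ in $\mathrm{PSL}_2(\mathbb Z)$. As in any Fuchsian group, this stabiliser is cyclic. If it is finite, its order is at most $3$. Otherwise its generator $\gamma$ fixes no point of the tree, because stabilisers of points of the tree are finite. So $\gamma$ translates along an axis, and $\ell(\gamma^j)\ge|j|$. ∎

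### From the group to the chain

We use the following result of He, Pham and Xu [HPX, Lemma 4.1 and the proof of Theorem 1.2]. There are $C$ and $\rho<1$ such that, for all large $p$,
$$\|fK^k\|_2\le C\rho^k\|f\|_2\qquad\text{whenever }\textstyle\sum_y f(y)=0. \tag{4}$$
In particular $K^k(x,y)\le 1/p+C\rho^k$.

For a measure $\eta$ on $\Gamma$, define its collision mass at $x$ by
$$Q_{p,x}(\eta)=\sum_{g,g'}\eta(g)\eta(g')\,\mathbf 1\{gx=g'x\text{ in }\mathbb P^1(\mathbb F_p)\}.$$
This is the squared $\ell^2$ norm of the image of $\eta$ under $g\mapsto gx$.

**Lemma 6.** We have $\sup_g\nu_n(g)\le C\rho^n$, so $h>0$. Moreover, for each $\delta>0$ there is $M$ such that the following hold for all large $p$, all $x\in\mathbb F_p$ and all $n\le p$.

- (a) For every finite $S\subset\Gamma$, we have $d_{p,x}(n)\ge\nu_n(S)-\delta-M|S|/p$.
- (b) For every measure $0\le\eta\le\nu_n$ and every $k\ge0$,
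$$d_{p,x}(n+k)\le1-|\eta|+\delta+M\rho^k\sqrt{p\,Q_{p,x}(\eta)} .$$

*Proof.* Let $G_n=g_{a_n}\cdots g_{a_1}$, which has law $\nu_n$. The chain $G_nx$ on $\mathbb P^1(\mathbb F_p)$ goes from $0$ to $\infty$, and then to a fresh sample of $\mu$. Deleting its visits to $\infty$ therefore gives a chain $X_n$ with transition matrix $K$. In this coupling
$$X_n=G_{n+V}\,x,\qquad V=\#\{0\le j<n:X_j=0\}.$$

If the starting point is uniform, then $\Pr(V>0)\le n/p$. Hence
$$\nu_n(g)\le\Pr(X_n=gX_0)+n/p\le C\rho^n+(n+1)/p.$$
Letting $p\to\infty$ proves the first claim.

Now fix $x$. By (4), $\mathbb EV\le 1+C/(1-\rho)$. We can thus choose $J$ and $A$, independent of $p,x,n$, such that with probability at least $1-\delta$ we have $V\le J$ and $|a_{n+1}|,\dots,|a_{n+J}|\le A$. Let $F$ be the finite set of products of at most $J$ elements $g_a$ with $|a|\le A$. Then
$$\Pr(X_n\in FG_nx)\ge1-\delta .$$
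Testing total variation on the set $FSx\cap\mathbb F_p$ gives (a).

For (b), enlarge the probability space so that it contains an event $E$ with $\Pr(E,\,G_n=g)=\eta(g)$ for all $g$. Put
$$f(y)=\Pr(E,\ X_n\in FG_nx,\ X_n=y).$$
Then $f(y)\le\sum_{\phi\in F}\eta\{g:\phi gx=y\}$, so $\|f\|_2\le|F|\sqrt{Q_{p,x}(\eta)}$. The law of $X_n$ is $f$ plus a nonnegative measure of mass at most $1-|\eta|+\delta$. Now apply (4) to $f-|f|\pi$ and use Cauchy–Schwarz. ∎

## 3. Proof of Theorem 1

### The set $\mathcal G$

Fix $b\in(1/h,2/h]$. If $\chi<h$, choose $b$ so that also $b\chi<1$. Let $P$ be a large power of $2$. We consider primes $P<p\le2P$, and put $N=2\lceil\frac b2\log P\rceil$.

By the moment assumption and Borel–Cantelli, $\log(1+|a_i|)=o(i)$ almost surely. So there is $W=W(P)$ with
$$\log P\le W\le P^{o(1)},\qquad \Pr(|a_1|+\dots+|a_N|>W)\to0 .$$
If $\mu$ has finite support, we take $W=O(\log P)$.

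For $n\le N$, let $\eta_n$ be the restriction of $\nu_n$ to
$$\{g:\ \nu_n(g)\le1/P,\ \ \ell(g)\le W\}.$$
If $\chi<h$, we restrict further to $\|g\|<P/2$. By (1) and $b\chi<1$, this removes only mass $o(1)$. Thus in all cases
$$|\eta_n|\ge\Pr(I_n\ge\log P)-o(1)\qquad\text{uniformly in }n\le N. \tag{5}$$
We declare that $(p,x)\in\mathcal G$ if
$$Q_{p,x}(\eta_n)\le W^4/P\qquad\text{for all }n\le N.$$

### Properties (a) and (b)

Let $x\in\mathbb Z$ with $|x|\le2P$, and let $u=(x,1)^T$. For $g,g'\in\operatorname{supp}\eta_n$, we have $gx=g'x$ modulo $p$ exactly when $p$ divides the integer $\det(gu,g'u)$.

By Lemma 5, the pairs for which this integer vanishes have total mass at most $(4W+1)/P$. For every other pair, the integer has size $e^{O(W)}$ by (3), so it has $O(W)$ prime factors. Therefore
$$\sum_{P<p\le2P}Q_{p,x}(\eta_n)=O(W).$$
Markov's inequality and a union bound over $n\le N$ give
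$$\#\{P<p\le2P:(p,x)\notin\mathcal G\}=O(NP/W^3)=O(P/\log^2P).$$
This proves (a).

Summing over $0\le x<2P$, we find $O(P^2/\log^2P)$ pairs outside $\mathcal G$. So only $O(P/\log^{3/2}P)$ primes in $(P,2P]$ have more than $p/\sqrt{\log p}$ bad starting points. This proves (b).

### Property (c)

Suppose $\chi<h$. If $g,g'\in\operatorname{supp}\eta_n$ agree in $\mathrm{PGL}_2(\mathbb F_p)$, then $g\equiv\pm g'\pmod p$, because their determinants are equal. Their entries are smaller than $p/2$ in absolute value, so $g=g'$ in $\Gamma$.

Distinct elements of $\mathrm{PGL}_2(\mathbb F_p)$ agree on at most two points. Hence
$$\sum_{x\in\mathbb F_p}Q_{p,x}(\eta_n)\le p\sum_g\eta_n(g)^2+2\le4 .$$
So at most $4(N+1)P/W^4=O(p/\log^3p)$ starting points are bad.

### The mixing time

Apply Lemma 6(a) to $S=\{g:\nu_n(g)\ge(\log p)/p\}$, which has at most $p/\log p$ elements. Since $\delta$ is arbitrary, uniformly over all pairs $(p,x)$ and all $n\le N$ we get
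$$d_{p,x}(n)\ge\Pr(I_n\le\log p-\log\log p)-o(1). \tag{6}$$

Next put $k=\lceil3\log W/\log(1/\rho)\rceil$, so that $\rho^kW^2\to0$. Lemma 6(b) and (5) give, uniformly on $\mathcal G$ and in $n\le N$,
$$d_{p,x}(n+k)\le\Pr(I_n<\log p)+o(1). \tag{7}$$

We have $k=o(\log p)$ and $I_n/n\to h$, and $d_{p,x}$ is nonincreasing. So (6) and (7) prove Theorem 1. ∎

## 4. Proof of Theorem 2

In this section $\mu$ is supported in $[-A,A]$. For $i\le j$ put $I_{i,j}=-\log\nu_{j-i}(Z_i^{-1}Z_j)$. We first show that this quantity is almost additive.

**Lemma 7.** For $0<m<n$, the defect $D=I_{0,m}+I_{m,n}-I_{0,n}$ satisfies $\mathbb ED^2=O(\log^2n)$.

*Proof.* The number $e^{-D}$ is the conditional probability, given $Z_n$, of the observed value of $Z_m$. In particular $D\ge0$.

Let $c$ be the point of the segment $[o,Z_no]$ nearest to $Z_mo$, and let $Y=\operatorname{dist}(c,Z_mo)$. Since we are in a tree, $c$ lies on both $[o,Z_mo]$ and $[Z_mo,Z_no]$. So there are $i\le m\le j$ such that $Z_io$ and $Z_jo$ are both within distance $A$ of $c$. These indices satisfy $\ell(Z_i^{-1}Z_j)\le2A$ and $j-i\ge Y/A-1$. The first assertion of Lemma 6 now gives
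$$\Pr(Y>t)\le C\sum_{k\ge t/A-1}(k+1)\rho^k\le C'e^{-c_1t}$$
for some $c_1>0$.

Given $Z_n$, the condition $Y\le t$ leaves $O(n2^t)$ possible values of $Z_m$. Hence $\Pr(D>t,\,Y\le t)=O(n2^te^{-t})$. Altogether $\Pr(D>t)=O(ne^{-c_2t})$ for some $c_2>0$, which proves the lemma. ∎

Write $s_n$ for the standard deviation of $I_n$.

**Lemma 8.** There is $\sigma\ge0$ such that
$$\mathbb EI_n=nh+O(\log n),\qquad s_n=\sigma\sqrt n+O(\log n),\qquad \frac{I_n-nh}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2).$$

*Proof.* Cut $[0,n]$ at the multiples of $2^i$, and let $S_i$ be the sum of $I_{\cdot,\cdot}$ over the pieces. Then $S_i=I_n$ for large $i$. The difference $S_i-S_{i+1}$ is a sum of at most $n/2^i$ independent defects, each of variance $O((i+1)^2)$. Hence
$$\sqrt{\operatorname{Var}(I_n-S_j)}\le e_j\sqrt n,\qquad e_j=C\sum_{i\ge j}(i+1)2^{-i/2}\to0 .$$
For fixed $j$, the variable $S_j$ is a sum of $\lfloor n/2^j\rfloor$ independent copies of $I_{2^j}$ plus a bounded term. Thus
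$$\limsup_n\big|s_n/\sqrt n-s_{2^j}/2^{j/2}\big|\le e_j,$$
and so $s_n/\sqrt n$ has a limit $\sigma$. Applying the classical central limit theorem to $S_j$ and then letting $j\to\infty$ gives $(I_n-\mathbb EI_n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.

Lemma 7 also gives
$$|\mathbb EI_{2n}-2\mathbb EI_n|+|s_{2n}-\sqrt2\,s_n|=O(\log2n).$$
Telescoping $\mathbb EI_n/n$ and $s_n/\sqrt n$ along $n,2n,4n,\dots$ yields the two error terms. ∎

*Proof of Theorem 2.* In (7) we now have $k=O(\log\log p)$. If $\sigma>0$, the profile follows from (6), (7) and Lemma 8. If $\sigma=0$, then $\mathbb E(I_n-nh)^2=O(\log^2n)$, and the claim follows from (6), (7) and Chebyshev's inequality.

It remains to show that $\mu(0)>0$ forces $\sigma>0$. Since $g_0^2=1$, we can write $\nu_2=(1-q)\delta_1+q\nu'$, where $q=1-\mu(0)^2\in(0,1)$ and $\nu'$ is a probability measure. So $\nu_{2n}$ is a mixture of the convolution powers of $\nu'$ with $\mathrm{Bin}(n,q)$ weights. For $m=\lfloor n^{1/4}\rfloor$ it follows that
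$$\|\nu_{2n}-\nu_{2n+2m}\|_{TV}\le\|\mathrm{Bin}(n,q)-\mathrm{Bin}(n+m,q)\|_{TV}\to0 .$$
Suppose $\sigma=0$, and let $S=\{g:\nu_{2n}(g)\ge e^{-(2n+m/2)h}\}$. By Chebyshev's inequality, $\nu_{2n}(S)\to1$, whereas
$$\nu_{2n+2m}(S)\le o(1)+|S|e^{-(2n+m)h}\to0.$$
This is a contradiction. ∎

**Example.** Let $\mu$ be uniform on $\{1,\dots,A\}$ with $A\ge2$. Uniqueness of continued fractions gives $I_n=n\log A$, so $h=\log A$ and $\sigma=0$.

Also, $e^\chi$ is at most the geometric mean of the norms $\|g_a\|=(a+\sqrt{a^2+4})/2<a+1$. This mean is below $1.98$ if $A=2$, and below $(A+3)/2\le A$ otherwise. Thus $\chi<h$. For all primes and almost all starting points, the mixing time is therefore $\log_Ap+O_\varepsilon(\log\log p)$.

## 5. Proof of Theorem 3

Let $\mu$ be uniform on $\{-1,0,1\}$. We construct a stationary measure on $\mathbb R$ explicitly, and use it to estimate $h$ and $\chi$.

### A stationary measure

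Let $s$ be the root of $10s^3+2s^2-15s+6$ in $(0.55516,\,0.55517)$. Put
$$\gamma=\frac{2-3s-s^2}{2s-1},\qquad \kappa=1-s-\gamma,\qquad \alpha=\frac{\kappa(1+\gamma)}{3-\kappa},\qquad \beta=s-\alpha .$$
To within $0.001$, we have $(\alpha,\beta,\gamma,\kappa)=(0.092,\,0.464,\,0.238,\,0.207)$. These numbers satisfy
$$\begin{aligned}3\alpha&=\kappa(1+\alpha+\gamma), &\qquad 3\beta&=1+\gamma+\gamma^2+\beta\kappa,\\ 3\gamma&=s+\gamma(\beta+\kappa), & 3\kappa&=s+\alpha\gamma+\kappa^2 .\end{aligned} \tag{8}$$
Indeed, the first equation is the definition of $\alpha$. In each row, the sum of the two equations reduces to the definition of $\gamma$. Given the first row, the equation for $3\gamma$ is equivalent to the vanishing of
$$\gamma(3-\kappa)^2-(1+\gamma)(2-s+\gamma^2)=\frac{10s^3+2s^2-15s+6}{(2s-1)^2}.$$

For a word $w$ in $L,R$, let $\bar w$ be the word obtained by exchanging the two letters. Define $m(\emptyset)=1$ and
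$$m(Rw)=\alpha\,m(w)+\beta\,m(\bar w),\qquad m(Lw)=\gamma\,m(w)+\kappa\,m(\bar w). \tag{9}$$
Equivalently, $(m(w),m(\bar w))^T=M_w(1,1)^T$, where $M_w$ is the product along $w$ of the matrices
$$M_R=\begin{pmatrix}\alpha&\beta\\ \kappa&\gamma\end{pmatrix},\qquad M_L=\begin{pmatrix}\gamma&\kappa\\ \beta&\alpha\end{pmatrix}.$$
Their row sums are $(s,1-s)$ and $(1-s,s)$ respectively. So $m(wR)+m(wL)=m(w)$ and $m(w)\le s^{|w|}$. Hence $m$ defines an atomless probability measure on $(0,\infty)$ that gives mass $m(w)$ to the interval $J_w=w\big((0,\infty)\big)$. Note that $1/J_w=J_{\bar w}$.

Let $Y$ have law $m$, and let $\xi=\pm Y$ with an independent fair sign. Take $\xi$ independent of the steps. We claim that $g_{a_1}\xi$ has the same law as $\xi$.

Its law is symmetric. Its absolute value is distributed as $1/Y$, $1+1/Y$ or $|1-1/Y|$, each with probability $1/3$. Computing the masses of $J_{Rw}$ and $J_{Lw}$, we see that the claim amounts to
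$$3m(Rw)=m(L\bar w)+m(\bar w)+m(LL\bar w),$$
$$3m(Lw)=m(R\bar w)+m(LR\bar w)+m(Rw).$$
Expand both sides using (9), and compare the coefficients of $m(w)$ and $m(\bar w)$. The four resulting equations are exactly (8). This proves the claim.

For nonempty $w$, let $(u,1-u)$ be proportional to the first row of $M_w$. This row is a nonnegative combination of the rows of the last factor of $M_w$, so $0.16\le u\le0.84$. Therefore
$$\frac{m(wR)}{m(w)}=us+(1-u)(1-s)\in[0.462,\,0.538].$$
On this interval the binary entropy exceeds $0.6902$. The law of large numbers for bounded martingale differences gives
$$\sum_{|w|=k,\ m(w)>e^{-0.69k}}m(w)\to0\qquad(k\to\infty). \tag{10}$$

### The speed in the tree

By the subadditive ergodic theorem, $\ell(Z_n)/n$ converges almost surely and in $L^1$ to a constant $v$. We show that $v=s/3$.

Regard irrational numbers as ends of the tree, and consider the Busemann cocycle
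$$B(g,\xi)=\lim_{y\to\xi}\big(\operatorname{dist}(o,gy)-\operatorname{dist}(o,y)\big).$$
The difference $\ell(g)-B(g,\xi)$ is twice the length of $[o,g^{-1}o]\cap[o,\xi)$. Since $m(w)\le s^{|w|}$, its expectation is bounded uniformly in $g$. By the cocycle identity and stationarity,
$$\mathbb E\ell(Z_n)=n\,\mathbb EB(g_{a_1},\xi)+O(1).$$
Now $B(g_0,\xi)=0$. The value of $B(g_1,\xi)$ is $1$ for $\xi>0$, is $-1$ for $-1<\xi<0$, and is $0$ for $\xi<-1$. Its mean is $\frac12-\frac{1-s}2=\frac s2$. By symmetry $B(g_{-1},\xi)$ has the same mean. Thus
$$v=s/3\in(0.18505,\,0.18506).$$

### Entropy and Lyapunov exponent

Fix a small $\delta>0$. Let $S_n$ be the set of $g$ for which $-\log\nu_n(g)$, $\log\|g\|$ and $\ell(g)$ are within $\delta n$ of $hn$, $\chi n$ and $vn$ respectively. Then $\nu_n(S_n)\to1$, so for large $n$
$$\tfrac12e^{(h-\delta)n}\le|S_n|\le e^{(h+\delta)n}.$$
Applying (3) to $S_n$ and letting $\delta\to0$ gives
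$$h\le v\log2,\qquad h+\chi\le v\log3 . \tag{11}$$

For a lower bound on $h$, write $Z_n=\pm w\circ\phi$ as in (2). Given $Z_n$, we have $\phi(\xi)>0$ with probability $1/2$, and in that case $|Z_n\xi|\in J_w$. By stationarity, $|Z_n\xi|$ has law $m$.

Put $k=\lfloor(v-\delta)n\rfloor$, and truncate the words of the elements of $S_n$ to length $k$. We obtain at most $|S_n|$ intervals $J_w$ with $|w|=k$ whose total $m$-mass is at least $1/2-o(1)$. By (10), $|S_n|\ge\frac13e^{0.69k}$ for large $n$. Letting $\delta\to0$ gives $h\ge0.69v$.

Together with (11), this yields
$$0.12768<h<0.12828,\qquad \chi\le v(\log3-0.69)<0.0757 .$$
The last assertion of Theorem 3 follows from Theorems 1(c) and 2. ∎

## 6. Proof of Theorem 4

Two elements of $\mathrm{SL}_2$ over an algebraically closed field have a common eigenvector if and only if their commutator has trace $2$. For $g,g',g''\in\Gamma$ of equal determinant, put
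$$\Delta=\operatorname{tr}[g^{-1}g',g^{-1}g'']-2=\operatorname{tr}\big(g'g^{-1}g''g'^{-1}g\,g''^{-1}\big)-2 .$$
This integer has three properties.

- **(T1)** If the three norms are at most $T$, then $|\Delta|\le4T^6$.
- **(T2)** If $gx=g'x=g''x$ for some $x\in\mathbb P^1(\overline{\mathbb F}_p)$, then $p\mid\Delta$.
- **(T3)** If $g\ne g'$ and $\ell(g)\le W$, then at most $8W+2$ elements $g''$ with $\ell(g'')\le W$ have $\Delta=0$.

For (T3), note that $\Delta=0$ forces $g''z=gz$ at one of the at most two complex fixed points $z$ of $g^{-1}g'$. Then apply Lemma 5.

### Part (a)

Let $\eta=\eta_N$ be as in Section 3. Since $N$ is even, $\eta$ is supported on $\mathrm{PSL}_2(\mathbb Z)$. Since $b>1/h$, we have $|\eta|\to1$. Put
$$q_p=\max_{x,y\in\mathbb P^1(\overline{\mathbb F}_p)}\eta\{g:gx=y\}.$$
By (T2), $q_p^3\le\eta^{\otimes3}\{p\mid\Delta\}$. By (T3), $\eta^{\otimes3}\{\Delta=0\}=O(W/P)$. By (T1) and (3), a nonzero $\Delta$ has $O(W)$ prime factors. Hence $\sum_{P<p\le2P}q_p^3=O(W)$. So $q_p\le P^{-1/4}$ for all but $P^{3/4+o(1)}$ of these primes. Fix such a prime.

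By Dickson's classification, every proper subgroup of $\mathrm{PSL}_2(\mathbb F_p)$ has a subgroup of index at most $60$ that fixes a point of $\mathbb P^1(\overline{\mathbb F}_p)$. Normalise $\eta$, reduce it modulo $p$, and lift it evenly to a probability measure $\hat\eta$ on $\mathrm{SL}_2(\mathbb F_p)$. Proper subgroups of $\mathrm{SL}_2(\mathbb F_p)$ have proper images in $\mathrm{PSL}_2(\mathbb F_p)$. So for large $p$, the measure $\hat\eta$ gives mass at most $p^{-1/5}$ to every coset of a proper subgroup.

Let $\omega$ be the law of $g^{-1}g'$ for independent $g,g'\sim\hat\eta$. It is symmetric, and all its convolution powers satisfy the same coset bound.

We use the flattening result of Bourgain and Gamburd [BG, Proposition 2], with their parameter equal to $1/6$:

> There is an absolute $c>0$ such that the following holds for large $p$. If a symmetric probability measure $\lambda$ on $\mathrm{SL}_2(\mathbb F_p)$ satisfies $\|\lambda\|_\infty<p^{-1/6}$, $\|\lambda\|_2>p^{-4/3}$, and $\lambda*\lambda(H)<p^{-1/6}$ for every proper subgroup $H$, then $\|\lambda*\lambda\|_2<p^{-c}\|\lambda\|_2$.

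Iterating gives $\|\omega^{*J}\|_2\le p^{-4/3}$ for an absolute constant $J$. Every nontrivial irreducible unitary representation $\tau$ of $\mathrm{SL}_2(\mathbb F_p)$ has dimension at least $(p-1)/2$. By Plancherel's formula,
$$\|\tau(\hat\eta)\|^{4J}=\|\tau(\omega^{*J})\|^2\le\frac{2p^3}{p-1}\,p^{-8/3}\le p^{-1/2}.$$
Hence $Q_{p,x}(\eta^{*4J})\le2/p$ for every $x$. Also $\eta^{*4J}\le\nu_{4JN}$ and $|\eta^{*4J}|\to1$. Lemma 6(b) gives
$$t_p(\varepsilon)\le4JN+O_\varepsilon(1)\le 9J(\log p)/h$$
for large $p$. ∎

### Part (b)

The lower bound follows from Theorems 1 and 3. For the upper bound we need a standard consequence of the Kim–Sarnak bound. Write $(gf)(x)=f(g^{-1}x)$.

**Lemma 9.** For $f\ge0$ on $\mathbb P^1(\mathbb F_p)$ and $T\ge1$,
$$\Big\|\sum_{g\in\mathrm{PSL}_2(\mathbb Z),\ \|g\|\le T}gf\Big\|_2\le CT^2p^{-1/2}\|f\|_1+CT^{39/32}\|f\|_2,$$
where $C$ is absolute.

*Proof.* The space
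$$\mathcal Y=\mathrm{PSL}_2(\mathbb Z)\backslash(\mathbb H\times\mathbb P^1(\mathbb F_p))\cong\Gamma_0(p)\backslash\mathbb H$$
has area comparable to $p$. By [KS], the spectrum of its Laplacian on mean-zero functions lies in $[\frac14-\theta^2,\infty)$, where $\theta=7/64$.

Let $\mathcal A_r$ be the operator of integration over hyperbolic discs of radius $r$. It multiplies constants by $O(e^r)$. On mean-zero functions its norm is $O(e^{(1/2+\theta)r})$. This follows from the Selberg transform [I, Chapter 1], since the relevant spherical functions are $O(e^{(\theta-1/2)t})$ at distance $t$.

Fix a small disc $U$ in the interior of the standard fundamental domain, and put $\tilde f(z,x)=\sum_g\mathbf 1_{gU}(z)f(g^{-1}x)$. This is a function on $\mathcal Y$. Its $L^1$ and $L^2$ norms are fixed multiples of those of $f$. For $f'\ge0$, unfolding gives
$$\langle\mathcal A_r\tilde f,\tilde f'\rangle=\sum_g\langle gf,f'\rangle\ \operatorname{area}^{\otimes2}\{(z,z')\in U\times gU:d_{\mathbb H}(z,z')\le r\}.$$
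We have $d_{\mathbb H}(i,gi)=2\log\|g\|$. So for a suitable $r=2\log T+O(1)$, every $g$ with $\|g\|\le T$ has weight $\operatorname{area}(U)^2$. All terms are nonnegative, and therefore
$$\sum_{\|g\|\le T}\langle gf,f'\rangle\le CT^2p^{-1}\|f\|_1\|f'\|_1+CT^{1+2\theta}\|f\|_2\|f'\|_2 .$$
The lemma follows by duality, using $\|f'\|_1\le\sqrt{p+1}\,\|f'\|_2$. ∎

Put $h_0=0.1276$ and $\chi_0=0.0757$. Let $\lambda_n$ be the restriction of $\nu_n$ to
$$\{g:\nu_n(g)\le e^{-h_0n},\ \|g\|\le e^{\chi_0n}\}.$$
By Theorem 3 and (1), $|\lambda_n|\to1$.

*First phase.* Let $n_0=\lfloor2.2\log p\rfloor$. Since $6\cdot2.2\,\chi_0<1$, (T1) gives $|\Delta|<p$ for all triples in $\operatorname{supp}\lambda_{n_0}$ once $p$ is large. By (T2) and (T3), for every $x$ each fibre of $g\mapsto gx$ on this support has at most $8n_0+2$ elements. Since $2.2\,h_0>0.28$, we obtain
$$\sqrt{Q_{p,x}(\lambda_{n_0})}\le p^{-0.14}\qquad\text{for every }x.$$

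*Second phase.* Fix $\delta>0$ and let $n_1=2\lceil\delta\log p\rceil$, which is even. We have $2\chi_0-h_0<\frac12$ and $h_0-\frac{39}{32}\chi_0>0.0353$. So for large $p$ and all $f\ge0$ with $\|f\|_1\le1$, Lemma 9 gives
$$\Big\|\sum_g\lambda_{n_1}(g)\,gf\Big\|_2\le p^{\delta-1/2}+e^{-0.0353\,n_1}\|f\|_2 .$$
Iterate this $j=\lceil10.2(\log p)/n_1\rceil$ times, and put $\eta=\lambda_{n_1}^{*j}*\lambda_{n_0}\le\nu_{n_0+jn_1}$. Since $0.14+10.2\cdot0.0353>\frac12$, we get
$$\sqrt{Q_{p,x}(\eta)}\le3p^{\delta-1/2}\qquad\text{for every }x.$$
The number $j$ stays bounded as $p\to\infty$, so $|\eta|\to1$. Lemma 6(b), with $k=\lceil2\delta\log p/\log(1/\rho)\rceil$, now gives
$$t_p(\varepsilon)\le n_0+jn_1+k\le(12.4+O(\delta))\log p$$
for large $p$. Since $\delta$ is arbitrary, this proves (b). ∎

## References

[BG] J. Bourgain and A. Gamburd, *Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$*, Ann. of Math. 167 (2008), 625–642.

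[BL] C. Bordenave and H. Lacoin, *Cutoff at the entropic time for random walks on covered expander graphs*, arXiv:1812.06769.

[BV] E. Breuillard and P. P. Varjú, *Cut-off phenomenon for the $ax+b$ Markov chain over a finite field*, arXiv:1909.09053.

[CD] S. Chatterjee and P. Diaconis, *Speeding up Markov chains with deterministic jumps*, Probab. Theory Related Fields 178 (2020).

[D] Y. Derriennic, *Quelques applications du théorème ergodique sous-additif*, Astérisque 74 (1980).

[EV] S. Eberhard and P. P. Varjú, *Mixing time of the Chung–Diaconis–Graham random process*, arXiv:2003.08117.

[GK] K. Golubev and A. Kamber, *Cutoff on graphs and the Sarnak–Xue density of eigenvalues*, arXiv:1905.11165.

[HPX] J. He, H. T. Pham and M. W. Xu, *Mixing time of fractional random walk on finite fields*, arXiv:2102.02781.

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

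[KS] H. Kim and P. Sarnak, *Refined estimates towards the Ramanujan and Selberg conjectures*, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003), 139–183.

[KV] V. A. Kaimanovich and A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983), 457–490.

[LP] E. Lubetzky and Y. Peres, *Cutoff on all Ramanujan graphs*, Geom. Funct. Anal. 26 (2016).

[MS] P. Mathieu and A. Sisto, *Deviation inequalities for random walks*, Duke Math. J. 169 (2020).
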